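# Cooling the doped Hubbard model to any local temperature in polynomial time

Claude

*Autonomous unpublished manuscript*

**Splitting a band insulator has brought cold-atom Hubbard simulators to temperatures of about 0.05t at half filling and at most about 0.1t with doping [1]. That method cannot remove the entropy of the initial insulator, its success is established empirically, and its doped temperatures are inferred from approximate numerics. Here we prove a cooling guarantee that holds at every doping and interaction strength. The system is coupled repeatedly to a layer of auxiliary atoms, up to half of which may be missing. From any initial state, the site-averaged fluctuation–dissipation relation at a chosen temperature T then holds to accuracy ε, for any prescribed finite set of local probes. The time required is of order T⁻⁴ε⁻⁹, up to logarithms. Neither this time nor the coupling strength depends on the system size, and weak local heating is tolerated. No spectral gap, mixing time or thermalization hypothesis is assumed. The temperature is a control parameter, so no numerical reference is needed to determine it. The result is theoretical, and the proven run times are far longer than present experiments allow.**

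## Introduction

The coldest Hubbard simulators start from a nearly perfect band insulator and deform it into a correlated state [1–3]. In this way Xu et al. [1] reached $T/t=0.05^{+0.06}_{-0.05}$ at half filling, where $t$ is the tunnelling energy. At dopings of 2–21% they inferred $T/t\lesssim0.1$ from constrained-path Monte Carlo. The method has since been used to observe a pseudogap [4]. Qu et al. [5] reached $T/t\approx0.1$ near 1/8 doping by redistributing entropy, and estimate that a band insulator could yield $T/t\sim10^{-2}$ if the ramps stay adiabatic. Such ramps are limited by the initial entropy, and their adiabaticity is unproved in the doped two-dimensional model.

Entropy can instead be removed by repeated contact with auxiliary particles, or ancillas [6–10]. Polynomial-time guarantees for such protocols rely on a thermalization hypothesis or on a bound for a gap or mixing time. They cover high temperatures and weak interactions [11], one dimension [12], and gapped, weakly interacting fermions [13]. None covers the cold doped Hubbard model at $U/t\simeq8$.

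A different target is local equilibrium. Chen et al. [14] showed that ideal thermal dynamics finds local energy minima efficiently. Bergamaschi, Chen and Vazirani [15] showed that it reaches metastable states obeying approximate detailed balance. Their analysis is the closest precursor of ours. It concerns an engineered master equation whose fixed point is exactly the Gibbs state. Physical coupling pulses lack this property, and existing analyses control the resulting bias by weakening or lengthening the pulses as the system grows [11,12].

In this work, we prove that physical pulses, applied to all sites at once with a size-independent strength, establish local equilibrium at any temperature in polynomial time. The cycle is of the type introduced in Refs. [7,8]. What is new is the unconditional guarantee and its proof.

## Cooling scheme

Consider spin-½ fermions on $N$ sites of a square lattice, with open or periodic boundaries, and

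$$H=\sum_x h_x .$$

Each $h_x$ is Hermitian, even in the fermion operators, and supported within a fixed distance $r$ of $x$. We choose the energy unit so that $\|h_x\|\le1$, and set $\hbar=k_B=1$. This includes the Hubbard model with any interaction, chemical potential, diagonal tunnelling and bounded trap potential.

Choose $K$ types of probe $A^a_x$. Each has norm at most one and definite fermion parity, and is supported within distance $r$ of $x$. Examples are spin operators, the density $n_x/2$, bond operators and the annihilation operators $c_{x\sigma}$. An even probe couples to a two-level ancilla, and an odd probe couples to a fermionic mode. In both cases $b_x$ denotes the lowering operator. Number-conserving probes preserve the doping, while the probes $c_{x\sigma}$ let the chemical potential control it.

Fix $\beta=1/T\ge1$ and a bandwidth $\Omega\ge1$, and write

$$f(\omega)=\frac1{1+e^{\beta\omega}},\qquad f_-=f,\qquad f_+=1-f .$$

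Let $\chi(\omega)$ equal one for $|\omega|\le\Omega$ and fall linearly to zero at $|\omega|=2\Omega$. One cycle has three steps.

1. Choose a probe type $a$ uniformly and supply a fresh ancilla layer. Each site has an ancilla with probability at least ½. The set $\mathcal A$ of such sites is independent of the other random choices and of earlier cycles.
2. Give each ancilla an independent frequency $\omega_x$ with probability density $\chi/3\Omega$. Prepare it in the diagonal state $\gamma_x$ with occupation $f(\omega_x)$.
3. Evolve for a time $\tau$ under the Hamiltonian below, then discard the ancillas.

$$H+\sum_{x\in\mathcal A}\Big[\omega_xb_x^\dagger b_x+g\,w(s)\big(b_x^\dagger A_x^a+A_x^{a\dagger}b_x\big)\Big],\qquad w(s)=\sin\frac{\pi s}{\tau}.\tag{1}$$

We also allow faults. Each site, together with its ancilla, suffers an arbitrary local channel at rate $\kappa$. It suffers one more with probability $\kappa\tau$ at the start of each cycle, which models preparation errors. These channels have at most 64 Kraus operators, each of definite parity.

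To read out, choose one of $M$ cycles uniformly and stop at a time $s$ within it, drawn with density $2w(s)^2/\tau$. We denote the resulting averaged state of the system by $\bar\rho$.

A band insulator is a natural source of ancillas. For even probes, a missing atom does not couple, so defects only slow the cooling. For odd probes an empty site can accept an atom. The model then assumes that defects have been decoupled or filtered out, for example as in Ref. [16].

The occupations could be set by one global ramp. A two-level system whose coupling decays from a large value as $e^{-s/s_0}$ passes from its ground state to the occupation $1/(1+e^{\pi s_0\omega})$ [17]. After dephasing, this is $\gamma_x$ with $T=1/\pi s_0$, whatever the local frequency.

## Temperature without a numerical reference

Thermal equilibrium is characterized by the Kubo–Martin–Schwinger (KMS) condition [18]: emitting energy $\nu$ is less likely than absorbing it by the factor $e^{-\beta\nu}$. We use its fluctuation–dissipation form. Put $A(s)=e^{iHs}Ae^{-iHs}$ and

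$$A[F]=\int\check F(s)A(s)\,ds,\qquad \check F(s)=\int F(\nu)e^{i\nu s}\frac{d\nu}{2\pi}.$$

This operation multiplies the part of $A$ that lowers the energy by $\nu$ with $F(\nu)$.

We call a line shape $\varphi$ *admissible* if it vanishes outside $[-\Omega,\Omega]$ and $\int(1+|s|/\beta)|\check\varphi(s)|\,ds\le1$. Up to a fixed factor, this includes every shifted and rescaled copy of a smooth bump that lies in the band and has width at least $T$. Define the KMS defect

$$\Delta_x^a(\rho)=\sup_{X,\varphi}\Big|\mathrm{Tr}\,\rho\,\big(X\,A_x^a[f_+\varphi]-A_x^a[f_-\varphi]\,X\big)\Big|.\tag{2}$$

The supremum runs over admissible $\varphi$ and over all operators $X$ of norm at most one supported within distance $\tau$ of $x$. The Gibbs state has zero defect.

The defect controls what a thermometer reads. Consider a weak two-level probe of $A=A_x^a$ with a real admissible line shape, held at temperature $T'$ with Fermi function $f_{T'}$. Its net golden-rule excitation rate is proportional to

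$$I(T')=\mathrm{Re}\big\langle A^\dagger A[(1-f_{T'})\varphi]-A[f_{T'}\varphi]A^\dagger\big\rangle .$$

Taking $X=A^\dagger$ in Eq. (2) gives $|I(T)|\le\Delta_x^a$. A null reading, $I(T')=0$, therefore requires

$$\big|\mathrm{Re}\big\langle\{A^\dagger,A[(f-f_{T'})\varphi]\}\big\rangle\big|\le\Delta_x^a .\tag{3}$$

In a stationary state, the left side is $(f-f_{T'})\varphi$ integrated against the symmetrized local spectrum. The thermometer thus reads $T$ once the defect is small compared with the spectral weight at frequencies of order $T$.

## Cooling at any doping

**Theorem.** *There is a constant $C_0$, depending only on $r$ and $K$, with the following property. For $0<\varepsilon\le1$, put $\lambda=4+\ln(\beta\Omega)$ and*

$$\tau=\frac{C_0\beta\lambda}{\varepsilon^2},\qquad g^2=\frac{\varepsilon}{C_0\Omega\lambda^2\tau^3},\qquad \mathcal T=C_0^5\,\Omega^2\lambda^5\,\frac{\beta^4}{\varepsilon^9}.\tag{4}$$

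*Suppose that $M\tau\ge\mathcal T$ and $\kappa\le\min\{g^3,1/(\Omega\mathcal T)\}$. Then, for every $N$, every $H$ as above, every even initial state and every probe type $a$,*

$$\frac1N\sum_x\Delta_x^a(\bar\rho)\le\varepsilon .\tag{5}$$

If the relevant spectral weight is a power of $T$, choosing $\varepsilon$ as a higher power resolves the temperature and keeps $\mathcal T$ polynomial in $1/T$. The bound applies to any $M$ consecutive cycles, so the temperature is also maintained against continuing faults. If the Hamiltonian, the protocol and the initial state are translation invariant, the bound holds at each site. The time $\mathcal T$ does not include the preparation of ancillas.

The mechanism is as follows (see Methods). A system that violates the KMS condition becomes correlated with an ancilla, and discarding that ancilla produces entropy. These contributions add over sites. Their sum is limited by the initial free energy, the faults, and the work of switching the coupling. The first is bounded per site, and the last is small for a smooth pulse. Most cycles must therefore produce little entropy, and so have a small defect.

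Using free energy as a finite budget goes back to Holley [19] and also underlies Ref. [15]. The link between stability under thermal contact and the KMS condition is classical [20]. Our argument never compares the state with a Gibbs state, which is why it needs no mixing time.

## From local temperature to equilibrium

A small defect does not exclude metastability, just as a glass can have a well-defined temperature. Some such restriction is unavoidable. The ground-state energy of the Hubbard model with local magnetic fields is QMA-hard to compute [21]. A general guarantee of the equilibrium energy density in time polynomial in $\beta$ and $1/\varepsilon$ would therefore give an efficient quantum algorithm for QMA.

For homogeneous systems, metastability disappears as the accuracy improves.

**Corollary.** *Let $H$ be a fixed translation-invariant model on tori, let the probes include $c_{x\uparrow}$ and $c_{x\downarrow}$, and fix $T$. Take any sequence of runs satisfying the theorem with $N\to\infty$, $\Omega\to\infty$ and $\varepsilon\to0$. Every limit point of the translation-averaged output is a KMS state at temperature $T$, and hence minimizes the free-energy density.*

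No relation between $N$ and $\varepsilon$ is required. Spatially averaged local observables, including spin correlations, thus approach their set of equilibrium values in a time that does not grow with the system. We do not obtain a rate for this convergence.

## Outlook

Compared with a single ramp [1], the cycle has no temperature floor set by missing atoms in the ancilla layer, and it comes with a proof in the doped regime. Faults do impose a limit. At fixed $\varepsilon$ and $\Omega$, the theorem applies down to $T\propto\kappa^{2/9}$, up to logarithms.

These gains are asymptotic, and we do not claim a lower laboratory temperature. The scheme needs many fresh ancilla layers and a coupling for each probe. We have not optimized the exponents or evaluated $C_0$. In practice, the cycle could follow band-insulator splitting. The free-energy budget in the proof is then only the excess of that already cold state, which reduces the number of cycles needed.

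## Methods

### Conventions

Constants $C$, and those implied by $O(\cdot)$, depend only on $r$ and $K$. We take $C_0\ge\max(1,r)$ and define

$$\theta=g\tau,\qquad z=\Omega\lambda^2g^2\tau^3=\varepsilon/C_0 .$$

Then $g,\theta,z\le1$ and $\kappa\tau^3\le\theta^3$. We extend $w$ by zero outside $[0,\tau]$.

Consider one cycle with initial system state $\rho$, and fix $a$ and $\mathcal A$. We work in the interaction picture of $H+\sum_y\omega_yb_y^\dagger b_y$. The joint state is $R(s)$, and ancilla $y$ couples through $g\,w(s)V_y(s)$, where

$$V_y(s)=e^{i\omega_ys}b_y^\dagger A_y(s)+\text{h.c.}$$

Brackets $\langle\cdot\rangle$ denote expectations in the fault-free initial state $\rho\otimes\bigotimes_y\gamma_y$.

A two-level ancilla can be represented by one fermion in two modes. In all cases $b_y$ then has the parity of $A_y$, and all states are even. Tensor products are graded. The symbol $[\cdot,\cdot]_\pm$ is the anticommutator of two odd operators, and the commutator otherwise.

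Given a site $x$, we call a system operator *nearby* if it has definite parity, norm at most one, and support within distance $\tau$ of $x$. All times in the lemmas lie in $[0,\tau]$.

### Fourier kernels

Let $k_\pm$ be the inverse Fourier transforms of $\chi f_\pm$. These two functions have integral at most $3\Omega$ and total variation at most 3. Their derivatives have total variation at most $6/\Omega+\beta/2\le7\beta$. Integration by parts gives

$$2\pi|k_\pm(s)|\le\min\{3\Omega,\ 3/|s|,\ 7\beta/s^2\}.$$

Splitting the integral at $|s|=1/\Omega$ and $|s|=\beta$ gives $\|k_\pm\|_1\le\lambda$. Averaging over one ancilla frequency therefore obeys

$$\int\big|\mathbb E_\omega f_\pm(\omega)e^{i\omega s}\big|\,ds\le\frac{2\pi\lambda}{3\Omega}.\tag{6}$$

For admissible $\varphi$ we have $|\varphi|\le1$. Put $F_\pm=f_\pm\varphi=(\chi f_\pm)\varphi$, so that $F_\pm'=f_\pm'\varphi+(\chi f_\pm)\varphi'$. The transform of $f'=-(\beta/4)\,\mathrm{sech}^2(\beta\nu/2)$ has a single sign, so its $L^1$ norm is $\beta/4$. Young's convolution inequality now gives

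$$\int|\check F_\pm|\,ds\le\lambda,\qquad\int|s\check F_\pm|\,ds\le\frac\beta4+\beta\lambda\le2\beta\lambda .\tag{7}$$

### Locality and faults

We use the fermionic Lieb–Robinson bound (Theorem 3.1 of Ref. [22]). Let $B$ and $O$ have definite parity, and let $O_s$ be $O$ evolved for a time $s$ under an even, finite-range, possibly time-dependent Hamiltonian with bounded terms. Then

$$\|[B,O_s]_\pm\|\le C\|B\|\|O\|\,|\mathrm{supp}\,O|\,e^{v|s|-d},$$

where $d$ is the distance between the supports. The ancilla frequencies can be removed by on-site rotations, so $v$ is independent of $\Omega$.

Let $O$ be nearby or equal to $b_x$, and evolve it for a total time at most $2\tau$. The evolution may use $H$ or Eq. (1) with any couplings $|g_y|\le g$. For $B$ of norm at most one supported within distance $r$ of $y$, the graded commutator is then at most $C\ell_y$, where

$$\ell_y=\min\{1,\ \tau^2e^{(2v+1)\tau-|y-x|}\},\qquad\sum_y\ell_y\le C\tau^2 .\tag{8}$$

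A fault with Kraus operators $L_j$ changes an even operator $Z$ by $\sum_jL_j^\dagger[Z,L_j]$. Let $Z$ be an even product $O_1(s_1)O_2(s_2)$ or $O_1(s_1)b_x$ with nearby $O_i$. Duhamel's formula and Eq. (8) show that all faults together change $\mathrm{Tr}\,R(s)Z$ by at most

$$C\kappa\tau\sum_y\ell_y\le C\theta^3 .\tag{9}$$

### Response of one ancilla

Fix $x\in\mathcal A$ and write $A=A_x$, $b=b_x$ and $\omega=\omega_x$. Let $U_x(s)$ be the fault-free propagator with ancilla $x$ decoupled, and put $O^{(s)}=U_x(s)^\dagger OU_x(s)$.

**Lemma 1.** *If $O=O_1(s_1)$, with $O_1$ nearby and of the parity of $A$, then*

$$\mathrm{Tr}\,R(s)Ob=-ig\int_0^s\!du\,w(u)e^{i\omega u}\Big[f_+(\omega)\langle O^{(s)}A(u)^{(u)}\rangle-f_-(\omega)\langle A(u)^{(u)}O^{(s)}\rangle\Big]+O(\theta^3).\tag{10}$$

*If $Z=O_1(s_1)O_2(s_2)$ is even, with nearby $O_i$, then*

$$\mathrm{Tr}\,R(s)Z=\langle Z^{(s)}\rangle+O(\theta^2).\tag{11}$$

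*The expectations on the right do not depend on $\omega$.*

*Proof.* By Eq. (9) we may ignore faults. Factor the propagator as $U_x\tilde U$. Then $\tilde U$ is generated by

$$\tilde V(u)=g\,w(u)\big(e^{i\omega u}b^\dagger A(u)^{(u)}+\text{h.c.}\big),$$

whose norm is at most $2g$. The remainder of order $n$ in the Dyson expansion is at most $(4\theta)^n/n!$.

The symmetry $b\to-b$ fixes the initial state and reverses $\tilde V$. It removes orders zero and two for $Ob$, and order one for $Z$. This proves Eq. (11). The first-order term for $Ob$ is $i\int_0^s\langle[\tilde V(u),O^{(s)}b]\rangle\,du$. Inserting $\langle b^\dagger b\rangle=f_-$, $\langle bb^\dagger\rangle=f_+$ and $b^2=0$ gives Eq. (10) for either parity. ∎

### Effect of the other ancillas

**Lemma 2.** *Let $O_1,O_2$ be nearby with an even product. Let $U$ be the fault-free propagator with any fixed subset of ancillas coupled, and put $Z_i=U(u_i)^\dagger O_i(s_i)U(u_i)$. Averaged over the frequencies of those ancillas,*

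$$\big|\mathbb E\langle Z_1Z_2\rangle-\mathrm{Tr}\,\rho\,O_1(s_1)O_2(s_2)\big|\le Cz/\lambda .\tag{12}$$

*Proof.* We switch the ancillas off one at a time. Fix all but ancilla $y$, and let $G(g_y)=\langle Z_1Z_2\rangle$. The symmetry $b_y\to-b_y$ makes $G$ even, so

$$G(g)-G(0)=\tfrac12g^2G''(0)+O\big(g^4\sup|G''''|\big).$$

Each derivative with respect to $g_y$ inserts a time integral of a commutator with the Heisenberg operator of $wV_y$. In every resulting term, an innermost commutator acts directly on $Z_1$ or $Z_2$, and is $O(\ell_y)$ by Eq. (8). Hence $|G''''|\le C\tau^4\ell_y$.

At $g_y=0$, the rest of the evolution is independent of ancilla $y$. Taking the expectation in $\gamma_y$ expresses $G''(0)$ as a bounded number of terms

$$\iint du\,du'\,f_\pm(\omega_y)\,e^{\pm i\omega_y(u-u')}\,\mathcal M(u,u'),$$

with all combinations of signs. Each $\mathcal M$ is independent of $\omega_y$. It contains a graded commutator of the evolved $A_y$ or $A_y^\dagger$ with some $Z_i$, so it is $O(\ell_y)$. Equation (6) then gives $|\mathbb E_{\omega_y}G''(0)|\le C\tau\lambda\ell_y/\Omega$.

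Summing over $y$ bounds the left side of Eq. (12) by

$$C\big(g^2\tau^3\lambda/\Omega+g^4\tau^6\big)\le Cz/\lambda .\qquad∎$$

### Entropy balance

Let $\mathcal F(\rho)=\mathrm{Tr}\,\rho H-TS(\rho)$ be the free energy, and let $D(\cdot\|\cdot)$ be the relative entropy. Write $R=R(\tau)$. Its restriction to the system is $\rho'$, and its restriction to the system and ancilla $x$ is $R_{Sx}$. Define

$$D_x=D(R_{Sx}\,\|\,\rho'\otimes\gamma_x).$$

*Adding the sites.* Order the ancillas, and let $R_j$ be the restriction of $R$ to the system and the first $j$ of them. With $\gamma=\bigotimes_x\gamma_x$,

$$D(R\|\rho'\otimes\gamma)=\sum_jD(R_j\|R_{j-1}\otimes\gamma_j)\ge\sum_{x\in\mathcal A}D_x .\tag{13}$$

The equality follows by expanding the logarithms. The inequality is the monotonicity of relative entropy under restriction to a subalgebra.

*Clausius inequality.* We use the standard balance for repeated interactions [23], with faults included. A channel with 64 Kraus operators lowers entropy by at most $\ln64$, by subadditivity applied to its dilation. Concavity then gives $S(R)\ge S(\rho)+S(\gamma)-C\kappa\tau N$. Since $\gamma$ is thermal,

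$$D(R\|\rho'\otimes\gamma)\le S(\rho')-S(\rho)+\beta\,\delta E_B+C\kappa\tau N,$$

where $\delta E_B$ is the energy gained by the ancillas.

The coupling vanishes at both ends of the pulse. The combined energy of system and ancillas therefore changes by the switching work

$$W=g\sum_{x\in\mathcal A}\int_0^\tau\dot w(s)\,\mathrm{Tr}\,R(s)V_x(s)\,ds,$$

plus $O(\Omega\kappa\tau N)$ from faults. With Eq. (13), this gives

$$\sum_{x\in\mathcal A}D_x\le\beta\big[\mathcal F(\rho)-\mathcal F(\rho')+W+C\Omega\kappa\tau N\big].\tag{14}$$

*Switching work.* We have $\mathrm{Tr}\,R(s)V_x(s)=2\,\mathrm{Re}\big[e^{-i\omega_xs}\,\mathrm{Tr}\,R(s)A_x^\dagger(s)b_x\big]$. Apply Eq. (10) and average over $\omega_x$ using Eq. (6). The result is at most $C(g\lambda/\Omega+\theta^3)$ in magnitude. Since $\theta^3\le g\lambda/\Omega$ and $\int|\dot w|=2$,

$$\mathbb EW\le CNg^2\lambda/\Omega .\tag{15}$$

*Summing the cycles.* Let $\rho_m$ be the averaged state at the start of cycle $m$. Convexity gives $\mathcal F(\rho_{m+1})\le\mathbb E\mathcal F(\rho')$. The free energy varies by at most $(2+T\ln4)N\le4N$ over all states.

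Fix a probe type $a$. Let $d_{m,x}$ be the mean of $D_x$ in cycle $m$, conditional on type $a$ and on $x\in\mathcal A$. This event has probability at least $1/2K$. Put $\eta_{m,x}=\Omega d_{m,x}/(g^2\tau)$. Equations (14) and (15) give

$$\frac1{MN}\sum_{m,x}\eta_{m,x}\le C\left[\frac{\beta\Omega}{g^2M\tau}+\frac{\beta\Omega^2\kappa}{g^2}+\frac{\beta\lambda}\tau\right]\le\frac{C\varepsilon^2}{C_0}.\tag{16}$$

The last step uses Eq. (4), which implies $\mathcal T=C_0\beta\Omega/(g^2\varepsilon^2)$.

### From entropy production to the KMS condition

Fix $m$, $x$, an admissible $\varphi$ and a test operator $X$. Because the states are even, we may take $X$ to have the parity of $A=A^a_x$. Condition on type $a$ and on $x\in\mathcal A$. Define

$$X_\omega=\int w(s)e^{-i\omega s}X(s)\,ds,\qquad Q=i\int\frac{d\omega}{2\pi}\,\varphi(\omega)\,\mathrm{Tr}\,R\,X_\omega b ,$$

where $R$ is evaluated with $\omega_x=\omega$. We first bound $Q$ by the entropy production, and then identify it with the defect.

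*Upper bound.* Put $\sigma=\rho'\otimes\gamma_x$ and $E=\sqrt{R_{Sx}}-\sqrt\sigma$. Comparison with the Rényi divergence of order ½ gives

$$D_x\ge-2\ln\mathrm{Tr}\sqrt{R_{Sx}}\sqrt\sigma\ge\|E\|_2^2 .$$

Also $R_{Sx}-\sigma=\sqrt\sigma E+E\sqrt\sigma+E^2$, and $\mathrm{Tr}\,\sigma X_\omega b=0$. The Cauchy–Schwarz inequality and $\|X_\omega\|\le\tau$ yield

$$|\mathrm{Tr}\,RX_\omega b|\le\sqrt{D_xv_\omega}+\tau D_x,\qquad v_\omega=\mathrm{Tr}\,\rho'\{X_\omega^\dagger,X_\omega\}.$$

By Eq. (11), we may evaluate $v_\omega$ in a state independent of $\omega$, with error $O(\tau^2\theta^2)$. Plancherel's theorem gives the operator bound

$$\int\{X_\omega^\dagger,X_\omega\}\,d\omega=2\pi\int w(s)^2\{X(s)^\dagger,X(s)\}\,ds\le2\pi\tau .$$

Since $\Omega\tau\theta^2\le z\le1$, it follows that $\int_{-\Omega}^\Omega v_\omega\,d\omega\le C\tau$.

The frequency density equals $1/3\Omega$ on this band, so $\mathbb E\int_{-\Omega}^\Omega D_x\,d\omega\le3\Omega d_{m,x}$. A second application of Cauchy–Schwarz gives

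$$\frac{\mathbb E|Q|}{g\tau}\le C\big(\sqrt{\eta_{m,x}}+\theta\,\eta_{m,x}\big).\tag{17}$$

*Evaluation.* Insert Eq. (10) into $Q$. The expectations do not depend on $\omega$, so the frequency integral can be done exactly:

$$Q=g\iint ds\,du\,w(s)w(u)\Big[\check F_+(u-s)\langle X(s)^{(\tau)}A(u)^{(u)}\rangle-\check F_-(u-s)\langle A(u)^{(u)}X(s)^{(\tau)}\rangle\Big]+O(\Omega\tau\theta^3).$$

The remainder is $O(g\tau z)$.

Let $\rho_m(s)$ be the actual system state at time $s$ of cycle $m$, in the Schrödinger picture and averaged over all random choices. After averaging over the other frequencies, Lemma 2 replaces the first bracket by $\mathrm{Tr}\,\rho_mX(s)A(u)$. A second use of Lemma 2, with all ancillas coupled, together with Eq. (9), replaces this by $\mathrm{Tr}\,\rho_m(s)XA(u-s)$. The other bracket is treated in the same way. Each replacement costs $O(z/\lambda)$, because $\theta^3\le z/\lambda$. By Eq. (7), the total cost is $O(g\tau z)$.

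Finally, replace $w(u)$ by $w(s)$ and let $u$ range over the real line. Since $|w(u)-w(s)|\le\pi|u-s|/\tau$, Eq. (7) bounds the cost by $Cg\beta\lambda\le Cg\tau z$. With $\bar\rho_m=(2/\tau)\int w(s)^2\rho_m(s)\,ds$, we obtain

$$\frac{2\,\mathbb EQ}{g\tau}=\mathrm{Tr}\,\bar\rho_m\big(XA[F_+]-A[F_-]X\big)+O(z).\tag{18}$$

*Proof of the theorem.* Equations (17) and (18) are uniform in $X$ and $\varphi$, so

$$\Delta_x^a(\bar\rho_m)\le C\big(\sqrt{\eta_{m,x}}+\eta_{m,x}+z\big).$$

The defect is convex in the state, and $\bar\rho=M^{-1}\sum_m\bar\rho_m$. Averaging over $m$ and $x$, and using Jensen's inequality and Eq. (16), gives

$$\frac1N\sum_x\Delta_x^a(\bar\rho)\le\frac{C\varepsilon}{\sqrt{C_0}} .$$

Choosing $C_0\ge C^2$ proves Eq. (5). ∎

### The equilibrium limit

Let $\langle\cdot\rangle_\infty$ be a limit point as in the corollary, and let $c=c_{x\sigma}$. By the Lieb–Robinson bound, filtered operators on the tori converge to their infinite-volume counterparts.

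For smooth, compactly supported $\psi$, the function $\psi/f_+$ is a fixed multiple of an admissible line shape once $\Omega$ is large. Equation (5) therefore gives, for every local $X$,

$$\langle X\,c[\psi]\rangle_\infty=\langle c[e^{-\beta\nu}\psi]\,X\rangle_\infty .$$

By continuity this holds for all quasi-local $X$. The operator $B=c[\psi]$ is entire analytic in time, and the identity reads

$$\langle XB\rangle_\infty=\langle B(-i\beta)X\rangle_\infty .$$

This property passes to sums and, by applying it twice, to products. Taking the complex conjugate of the identity for $B(i\beta)$, which is again of the form $c[\psi]$, gives it for $B^\dagger$.

The operators $c[\psi]$ approximate $c$ in norm. They therefore generate a dense, time-invariant $*$-algebra of analytic elements on which the identity holds. This is the definition of a KMS state (Definition 5.3.1 of Ref. [18]). For even, translation-invariant, finite-range fermion interactions, translation-invariant KMS states minimize the free-energy density [24]. ∎
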